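# The worst-case length of confidence intervals post-model-selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals that remain valid after arbitrary selection among $p$ regressors have length proportional to the POSI constant. Berk et al. (2013) showed that its largest value over all designs lies asymptotically between $0.6363\sqrt p$ and $(\sqrt3/2)\sqrt p$, and left open whether any design attains the upper bound. We prove that none does. More generally, the standard bound in terms of the rank of the design and the number of targets is too large by a constant factor whenever the number of regressors is at most proportional to the rank and the number of targets is exponential in it. This holds uniformly over designs, candidate models and error covariances. We also raise the lower bound to $\sqrt{2p/\pi}\approx0.7979\sqrt p$, and show that this is the exact first-order worst case among designs with a factor structure.

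## 1 Introduction

When a regression model is chosen after looking at the data, the usual confidence intervals for its coefficients lose their coverage guarantee. Berk et al. (2013) restored the guarantee, for every selection procedure, by covering all coefficients of all candidate models at once. The required critical value is called the POSI constant. No smaller constant works for all procedures, since the analyst may select the coefficient with the largest test statistic. Its size is therefore the price of unrestricted model selection.

Let $K_p^*$ be the supremum of the POSI constant over full-rank designs with $p$ columns, when all subsets are candidates and the errors are Gaussian with known, constant variance. Berk et al. (2013, Sections 6.2 and 6.3) proved that
$$0.6363\le\liminf_{p\to\infty}\frac{K_p^*}{\sqrt p}\le\limsup_{p\to\infty}\frac{K_p^*}{\sqrt p}\le\frac{\sqrt3}{2}.\tag{1.1}$$
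The upper bound uses only that there are $p2^{p-1}$ linear statistics in a space of dimension $p$. It is sharp for unstructured collections of that many statistics. Whether the statistics arising from a regression design can attain it was left open.

We answer this question in the negative, and improve both sides of (1.1):
$$\sqrt{\frac2\pi}\le\liminf_{p\to\infty}\frac{K_p^*}{\sqrt p}\le\limsup_{p\to\infty}\frac{K_p^*}{\sqrt p}<\frac{\sqrt3}{2}.\tag{1.2}$$
The lower bound is exact for designs whose Gram matrix is diagonal up to a perturbation of rank $o(p)$. We do not determine the constant over all designs, and our proof of the strict inequality gives no numerical value for the gap.

A bound of the same kind as the upper bound in (1.1) is used by Bachoc, Preinerstorfer and Steinberger (2016). They stack the estimators from all candidate models into one vector. As its correlation matrix cannot in general be estimated, they control its maximum through two features that do not depend on the unknown distribution, namely its length and a bound on its rank. We use a third such feature: each least-squares coefficient is unaffected by the other regressors in its model. We study what near-equality in the bound would imply, and show that it is incompatible with this pattern of zeros. Like their bound, the result holds for every error covariance. It needs no assumption on collinearity, which is the main difficulty in the proof.

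Section 2 develops the general result for Gaussian maxima. Section 3 applies it to regression and gives the lower bounds. Section 4 concludes. All proofs are in Appendices A, B and C.

### 1.1 Related work

The bound in terms of rank and length goes back to Berk et al. (2013). It was developed further by Zhang (2017) and by Bachoc, Leeb and Pötscher (2019). Its sharpness for unstructured collections is a form of the sphere covering theorem (Wyner, 1967). Bachoc, Blanchard and Neuvial (2018) obtain smaller bounds for sparse models under a restricted isometry condition. Kuchibhotla et al. (2018) construct different simultaneous regions that avoid computing the POSI constant. Gaussian approximations such as those of Chernozhukov et al. (2026) justify Gaussian critical values in high dimension, but do not determine their size.

Two steps of our proof adapt known principles. That a nearly optimal code must imitate the optimal test channel is familiar in information theory (Shamai and Verdú, 1997; Weissman and Ordentlich, 2005). Conditioning until an entropy stabilizes is the method of regularity lemmas (Tao, 2006). To handle collinearity we use the restricted invertibility theorem of Bourgain and Tzafriri (1987), in the form due to Spielman and Srivastava (2012).

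## 2 Gaussian maxima with prescribed zeros: A general asymptotic theory

### 2.1 Framework and problem description

Let $X$ be an $n\times p$ matrix with columns $X_1,\dots,X_p$. Let $y\sim N(\mu,\Sigma)$, with $\mu$ arbitrary and $\Sigma$ positive definite. The candidate set $\mathcal I$ consists of nonempty subsets $M\subseteq\{1,\dots,p\}$ for which the submatrix $X[M]$ has full column rank.

For $j\in M$, let $a_{j,M}$ be the column of $X[M](X[M]'X[M])^{-1}$ corresponding to regressor $j$. The least-squares coefficient of $j$ in model $M$ is $a_{j,M}'y$, and its target is $a_{j,M}'\mu$. The POSI constant $K_{1-\alpha}(X,\Sigma,\mathcal I)$ is the $(1-\alpha)$-quantile of
$$\max_{M\in\mathcal I}\ \max_{j\in M}\ \frac{|a_{j,M}'(y-\mu)|}{(a_{j,M}'\Sigma a_{j,M})^{1/2}}.\tag{2.1}$$
We omit $\mathcal I$ when it contains all admissible subsets.

Suppose that $\operatorname{rank}(X)\le d$ and $\sum_{M\in\mathcal I}|M|\le k$. Bachoc, Preinerstorfer and Steinberger (2016, Section 2.5.2) bound the POSI constant by a number $B_\alpha(d,k)$. As $d,k\to\infty$, this number is asymptotically equivalent to
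$$b(d,k):=\sqrt{d\,(1-k^{-2/d})}.$$
For $d=p$ and $k=p2^{p-1}$ this gives the upper bound in (1.1). We ask whether $b(d,k)$ can be attained.

### 2.2 Notation

We write $Z$ for a standard Gaussian vector in $\mathbb R^d$, $\gamma$ for its law, and $g$ for a standard Gaussian scalar. The Euclidean and operator norms are denoted by $\|\cdot\|$, and the Frobenius norm by $\|\cdot\|_F$. The binary entropy is $H(t)=-t\log t-(1-t)\log(1-t)$. For a finite set $\mathcal V$ of unit vectors, put
$$W(\mathcal V)=\mathbb E\max_{v\in\mathcal V}\langle v,Z\rangle .$$
A property holds *eventually* if it holds for all but finitely many terms of the sequence under consideration.

### 2.3 Main assumption

Given $x_1,\dots,x_p\in\mathbb R^d$, the *zero set* of a vector $v$ is $S(v)=\{i:\langle v,x_i\rangle=0\}$.

**Condition 1.** At most $2p$ elements of $\mathcal V$ have the same zero set.

The $x_i$ are unrestricted. In particular, they may be linearly dependent or nearly so. The next lemma shows that the condition always holds in regression.

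**Lemma 2.1.** *In the framework of Section 2.1, there are $x_1,\dots,x_p\in\mathbb R^d$ and a set $\mathcal V\subset\mathbb R^d$ of at most $2k$ unit vectors satisfying Condition 1, such that (2.1) has the law of $\max_{v\in\mathcal V}\langle v,Z\rangle$. Moreover,*
$$|K_{1-\alpha}(X,\Sigma,\mathcal I)-W(\mathcal V)|\le c_\alpha ,$$
*where $c_\alpha$ depends only on $\alpha$.*

### 2.4 The bound is not attained

The following is our main result.

**Theorem 2.2.** *For every $L\in\mathbb N$ there are $\varepsilon>0$ and $d_0$ with the following property. Let*
$$d\ge d_0,\qquad p\le Ld,\qquad e^{d/L}\le k\le e^{Ld}.$$
*If a set $\mathcal V\subset\mathbb R^d$ of at most $2k$ unit vectors satisfies Condition 1 for some $x_1,\dots,x_p$, then*
$$W(\mathcal V)\le(1-\varepsilon)\,b(d,k).$$

Here is an outline of the proof. If the bound were attained, $Z$ would split into a multiple $U$ of the maximizing vector and a remainder that behaves like independent Gaussian noise. Since $Z$ is Gaussian, the coordinates of $U$ in a well-conditioned system could then have no atom at zero. Condition 1, however, forces many of the variables $\langle U,x_i\rangle$ to have such an atom.

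The $x_i$ need not be well conditioned. We therefore rescale them by quantiles of $|\langle U,x_i\rangle|$, rather than by their lengths. The rescaled system turns out to be sufficiently well conditioned outside a subspace of small dimension, and that subspace carries too little information to account for the zeros.

## 3 Applications

### 3.1 Arbitrary designs and error covariances

Lemma 2.1 translates Theorem 2.2 into a statement about confidence intervals.

**Theorem 3.1.** *For every $L\in\mathbb N$ there is an $\varepsilon>0$ such that, for each $\alpha\in(0,1)$ and all sufficiently large $d$,*
$$K_{1-\alpha}(X,\Sigma,\mathcal I)\le(1-\varepsilon)\,b(d,k)$$
*holds simultaneously for all $X$, $\Sigma$, $\mathcal I$ and $k$ with*
$$\operatorname{rank}(X)\le d,\qquad p\le Ld,\qquad \sum_{M\in\mathcal I}|M|\le k,\qquad e^{d/L}\le k\le e^{Ld}.$$

Taking $d=p$, $k=p2^{p-1}$ and $L=2$ answers the question of Berk et al. (2013).

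**Corollary 3.2.** *There is an absolute constant $c_*<\sqrt3/2$ such that, for every $\alpha\in(0,1)$,*
$$\limsup_{p\to\infty}\ \sup_{n,X,\Sigma}\ \frac{K_{1-\alpha}(X,\Sigma)}{\sqrt p}\le c_* .$$

**Remark 3.3.** The supremum includes every form of heteroskedasticity. For heteroskedastic linear models, Bachoc, Preinerstorfer and Steinberger (2016, Section 3.2) use $B_\alpha$ because $\Sigma$ is unknown. Their coverage proof requires only that the critical value dominate the POSI constant. For all-subsets selection with $p$ fixed and sufficiently large, their intervals therefore remain uniformly asymptotically valid after being shortened by an absolute factor less than one.

### 3.2 Designs with a factor structure

Let $\mathcal X_{p,r}$ consist of the matrices $X$ with $p$ linearly independent columns such that $\operatorname{rank}(X'X-D)\le r$ for some positive definite diagonal matrix $D$. This is the Gram structure of regressors correlated through $r$ common factors. The example behind the constant $0.6363$ in (1.1) belongs to $\mathcal X_{p,2}$.

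**Theorem 3.4.** *Let $\alpha\in(0,1)$ and $2\le r_p=o(p)$. Then*
$$\lim_{p\to\infty}\ \sup_{X\in\mathcal X_{p,r_p}}\frac{K_{1-\alpha}(X,I)}{\sqrt p}=\sqrt{\frac2\pi}.$$
*With $e_1,\dots,e_p$ the standard basis of $\mathbb R^p$, the limit is attained by the designs*
$$X_p=e_p,\qquad X_i=e_i+e_p-\frac1p\sum_{j<p}e_j\quad(i<p).\tag{3.1}$$

Corollary 3.2 and Theorem 3.4 together give (1.2).

### 3.3 Designs with many more columns than their rank

The restriction on $p/d$ in Theorem 3.1 is necessary. Note that $b(d,e^{Rd})=\sqrt{d(1-e^{-2R})}$.

**Proposition 3.5.** *Let $R,\delta>0$ and $\alpha\in(0,1)$. There is an $L$ such that, for all sufficiently large $d$, some design of rank at most $d$ with $p\le Ld$, and some candidate set with $\sum_{M\in\mathcal I}|M|\le e^{Rd}$, satisfy*
$$K_{1-\alpha}(X,I,\mathcal I)\ge\big(\sqrt{1-e^{-2R}}-\delta\big)\sqrt d .$$

Thus, for a fixed exponential rate $R$, regression designs can approach the bound if and only if $p/d$ is allowed to be unbounded.

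## 4 Conclusion

When the number of regressors is comparable to the rank and there are exponentially many candidate models, least-squares statistics are strictly easier to cover than an arbitrary collection of the same rank and size. The reason is their pattern of zeros, which neither collinearity nor the error covariance can remove.

The exact constant in (1.2) remains open. By Theorem 3.4, any design exceeding $\sqrt{2/\pi}$ must lie outside the factor class, and we know of none. It would also be useful to have a numerical upper bound appreciably below $\sqrt3/2$.

## Appendix A: Auxiliary results

We use two standard facts (Boucheron, Lugosi and Massart, 2013, Chapters 2 and 5). If $f,f_1,\dots,f_N$ are $\kappa$-Lipschitz, then
$$\mathbb P\big(f(Z)-\mathbb Ef(Z)\ge t\big)\le e^{-t^2/(2\kappa^2)},\qquad
\mathbb E\max_{j\le N}\big(f_j(Z)-\mathbb Ef_j(Z)\big)\le\kappa\sqrt{2\log N}.\tag{A.1}$$

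The first lemma is the restricted invertibility theorem of Spielman and Srivastava (2012), with their parameter set to $1/2$.

**Lemma A.1.** *If $Q\ne0$ has $p$ columns, there is a set $A$ of at least $\lfloor\|Q\|_F^2/(4\|Q\|^2)\rfloor$ columns with*
$$Q[A]'Q[A]\succeq\frac{\|Q\|_F^2}{4p}\,I .$$

The second combines the lemma of Sauer (1972) with the bound of Wenocur and Dudley (1981) on the Vapnik–Chervonenkis dimension of positivity sets of an affine space of functions.

**Lemma A.2.** *Let $F\subseteq\mathbb R^n$ be a subspace of dimension at most $m$, where $1\le m\le n$, and let $t_1,\dots,t_J\in\mathbb R$. As $a$ ranges over $F$, the array $(\mathbf 1\{a_i>t_j\})_{i,j}$ takes at most $(eJn/m)^m$ values.*

We next need a law of large numbers that is uniform over low-dimensional shifts of any magnitude.

**Lemma A.3.** *Let $f:\mathbb R^2\to\mathbb R$ be Lipschitz with a continuous real-valued extension to $[-\infty,\infty]^2$, and let $\chi>0$. There is a constant $C(f,\chi)$ with the following property. If $u_1,\dots,u_n$ are unit vectors with $\sum_iu_iu_i'\preceq\Lambda I$, and $F$ is as in Lemma A.2, then*
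$$\mathbb E\sup_{a,b\in F}\frac1n\sum_{i=1}^nf\big(a_i+\langle Z,u_i\rangle,\,b_i+\langle Z,u_i\rangle\big)
\le\sup_{s,t\in\mathbb R}\mathbb Ef(s+g,t+g)+\chi+C(f,\chi)\sqrt{\frac{\Lambda m\log(en/m)}n}.$$

*Proof.* Choose $D$ with $2\|f\|_\infty\mathbb P(|g|>D)\le\chi/2$. The map $(s,t,z)\mapsto f(s+z,t+z)$ is uniformly continuous on the compact set $[-\infty,\infty]^2\times[-D,D]$. Hence there are $J=J(f,\chi)$ thresholds dividing the line into intervals, closed on the right, such that moving $s$ and $t$ within their intervals changes this map by at most $\chi/2$.

Call two pairs $(a,b)\in F^2$ equivalent if all their corresponding coordinates lie in the same intervals. By Lemma A.2 there are at most $(eJn/m)^{2m}$ classes. Restricting the supremum to one representative per class lowers its expectation by at most $\chi$.

For each representative, the average has mean at most $\sup_{s,t}\mathbb Ef(s+g,t+g)$. It is Lipschitz in $Z$ with constant $\operatorname{Lip}(f)\sqrt{2\Lambda/n}$. Now apply (A.1) and $\log(eJn/m)\le(1+\log J)\log(en/m)$. ∎

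The last lemma gives a function that detects an atom blurred by noise of variance less than one.

**Lemma A.4.** *Let $\sigma\in(0,1)$ and $\chi>0$. There is a Lipschitz function $\psi:\mathbb R\to\mathbb R$, vanishing at infinity, such that $\Psi(s):=\mathbb E\psi(s+\sigma g)$ satisfies*
$$\Psi\ge0,\qquad\Psi(0)=1,\qquad\text{while}\quad\sup_s\mathbb E\psi(s+g)\le\chi .$$

*Proof.* For $h>0$, put
$$\psi(s)=\frac1h\int_{-h}^h\Big(1-\frac{|t|}h\Big)e^{\sigma^2t^2/2}\cos(ts)\,dt .$$
This function is Lipschitz, and it vanishes at infinity by the Riemann–Lebesgue lemma. Since $\mathbb E\cos(t(s+\sigma g))=e^{-\sigma^2t^2/2}\cos(ts)$, we get $\Psi(s)=\sin^2(hs/2)/(hs/2)^2$. Similarly,
$$\mathbb E\psi(s+g)\le\frac1h\int_{\mathbb R}e^{-(1-\sigma^2)t^2/2}\,dt ,$$
which is at most $\chi$ for large $h$. ∎

## Appendix B: Proofs for Section 2

### B.1 Proof of Lemma 2.1

Let $E$ be the column space of $\Sigma^{1/2}X$, embedded isometrically in $\mathbb R^d$. Let $\mathcal V$ consist of the vectors $\pm v_{j,M}$, where
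$$v_{j,M}=\Sigma^{1/2}a_{j,M}/\|\Sigma^{1/2}a_{j,M}\|\in E .$$
Then (2.1) has the stated law, and the bound on its quantile follows from (A.1).

Let $x_i$ be the orthogonal projection of $\Sigma^{-1/2}X_i$ onto $E$. The zero set of $\pm v_{j,M}$ is then $S=\{i:a_{j,M}'X_i=0\}$, and it contains $M\setminus\{j\}$. Consequently $a=a_{j,M}$ satisfies
$$a\in\operatorname{span}\{X_i:i\in S\cup\{j\}\},\qquad a'X_j=1,\qquad a'X_i=0\quad(i\in S).$$
The difference of two solutions lies in this span and is orthogonal to it. Thus $a$ is determined by $(j,S)$, and Condition 1 follows. ∎

### B.2 Proof of Theorem 2.2

Suppose the theorem fails for some $L$. Appending zero vectors to the $x_i$ preserves Condition 1, so we may assume that $p=Ld$. After passing to a subsequence, we obtain $R\in[1/L,L]$ and sets $\mathcal V$ satisfying Condition 1, with $d\to\infty$, such that
$$|\mathcal V|\le e^{Rd+o(d)},\qquad W(\mathcal V)\ge(q-o(1))\sqrt d,\qquad\text{where }\sigma=e^{-R},\ q=\sqrt{1-\sigma^2}.\tag{B.1}$$

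For $\omega>0$, define an *$\omega$-configuration* to consist of the following:

- a dimension $d\ge1/\omega$ and vectors $x_1,\dots,x_p\in\mathbb R^d$, where $p=Ld$;
- a set $\mathcal V$ of at most $e^{Rd+\omega p}$ unit vectors satisfying Condition 1;
- a random pair $(V,Y)\in\mathcal V\times\mathbb R^d$ such that, with $U=q\sqrt d\,V$ and $G=(Y-U)/\sigma$,
$$\mathbb P(Y\in A)\le e^{\omega p}\gamma(A),\qquad\mathbb P(V=v,\ G\in A)\le e^{\omega p-Rd}\gamma(A)\tag{B.2}$$
for every $v\in\mathcal V$ and every Borel set $A$.

**Step 1: $\omega$-configurations exist for every $\omega>0$.**

In (B.1), let $V$ maximize $\langle v,Z\rangle$ over $\mathcal V$, and put $G=(Z-q\sqrt d\,V)/\sigma$. By (A.1), $\langle V,Z\rangle\ge(q-o_{\mathbb P}(1))\sqrt d$. Since $\|Z\|^2=d+o_{\mathbb P}(d)$,
$$\sigma^2\|G\|^2=\|Z\|^2-2q\sqrt d\,\langle V,Z\rangle+q^2d\le\sigma^2d+o_{\mathbb P}(d).$$
Hence the event $\mathcal E=\{\|G\|^2\le\|Z\|^2+\omega p\}$ eventually has probability at least $1/2$.

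On $\mathcal E$, the standard Gaussian density at $Z$ is at most $e^{\omega p/2}$ times that at $G$. The change of variables $Z=q\sqrt d\,v+\sigma G$ therefore gives
$$\mathbb P(V=v,\ G\in A,\ \mathcal E)\le\sigma^de^{\omega p/2}\gamma(A).$$
As $\sigma^d=e^{-Rd}$, the conditional law of $(V,Z)$ given $\mathcal E$ eventually satisfies (B.2).

**Step 2: Configurations of minimal entropy.**

For a configuration, write $S=S(V)$ and $s_i=\mathbb P(i\in S)$. Let $\mathcal H(\omega)$ be the infimum of $p^{-1}\sum_iH(s_i)$ over all $\omega$-configurations. As $\omega\downarrow0$, it increases to a limit $\mathcal H_0\le\log2$.

Fix a sequence of $\omega$-configurations along which $\omega\to0$ and $p^{-1}\sum_iH(s_i)\to\mathcal H_0$. All limits below refer to this sequence or a subsequence. It has three properties.

**(a)** *If sets $A$ and $A_v$, $v\in\mathcal V$, have $\gamma$-measure at most $e^{-cp}$ for a fixed $c>0$, then $\mathbb P(Y\in A)\to0$ and $\mathbb P(G\in A_V)\to0$.*

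This follows from (B.2), on summing over $v$ for the second assertion.

**(b)** *There is a $\rho\in(0,1/2)$ such that $I_0=\{i:\rho\le s_i\le1-\rho\}$ eventually has at least $\rho p$ elements.*

By Condition 1 and (B.2), each value of $S$ has probability at most $2p\,e^{\omega p-Rd}$. So $S$ has Shannon entropy at least $Rd-o(p)$. By subadditivity of entropy,
$$(R/L-o(1))\,p\le\sum_iH(s_i)\le|I_0|\log2+pH(\rho).$$
It suffices to choose $\rho$ with $\rho\log2+H(\rho)<R/L$.

**(c)** *For every $\beta>0$ there is a $\delta>0$ with the following property. If $O=O(V)\subseteq\{1,\dots,p\}$ takes at most $e^{\delta p}$ values, then eventually*
$$\mathbb E\sum_{i\in O}s_i\le\mathbb E|S\cap O|+\beta p .$$

To see this, put $s_i(O)=\mathbb P(i\in S\mid O)$. The values of $O$ with probability below $e^{-2\delta p}$ have total probability at most $e^{-\delta p}$. Conditioning on any other value yields a $3\delta$-configuration as soon as $\omega\le\delta$. Hence
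$$p^{-1}\sum_i\mathbb EH(s_i(O))\ge\mathcal H(3\delta)-o(1).$$
Since $H''\le-4$, we have $H(s_i)-\mathbb EH(s_i(O))\ge2\,\mathbb E(s_i(O)-s_i)^2$. Therefore
$$\limsup\ \frac1p\sum_i\mathbb E(s_i(O)-s_i)^2\le\frac{\mathcal H_0-\mathcal H(3\delta)}2 ,$$
which is less than $\beta^2$ for small $\delta$. Now use $\mathbb E|S\cap O|=\mathbb E\sum_{i\in O}s_i(O)$ and the Cauchy–Schwarz inequality.

**Step 3: Rescaling.**

Put $\tau=(1-\sigma)/4$. Fix $0<\eta<\min(\rho,\tau/4)$ with $H(2\eta)<\tau^2/2$.

For $i\in I_0$, let $h_i$ be the smallest $h\ge0$ with $\mathbb P(|\langle U,x_i\rangle|>h)\le\eta$. It is positive, because $1-s_i\ge\rho>\eta$. Define $w_i=x_i/h_i$ for $i\in I_0$, and $w_i=0$ otherwise. With $\xi_i=\langle U,w_i\rangle$, we eventually have
$$\xi_i=0\ \text{ for }i\in S,\qquad\mathbb P(|\xi_i|>1)\le\eta\ \text{ for all }i,\qquad\sum_i\mathbb P(|\xi_i|\ge1)\ge\eta\rho p.\tag{B.3}$$
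The last assertion follows from (b) and the minimality of $h_i$. We will contradict it.

**Step 4: The spectrum of the rescaled system.**

Let $Q=(w_1,\dots,w_p)$, and let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $Q'Q$. We claim that for each fixed $t\in(0,1)$, eventually
$$\sum_{j\ge\lceil tp\rceil}\lambda_j\le\frac{4p}{\tau^2}.\tag{B.4}$$

Suppose this fails along a subsequence, and put $m=\lceil tp\rceil$. Obtain $\widetilde Q$ from $Q$ by truncating the singular values at $\sqrt{\lambda_m}$. Then
$$\widetilde Q'\widetilde Q\preceq Q'Q,\qquad\|\widetilde Q\|_F^2\ge m\|\widetilde Q\|^2,\qquad\|\widetilde Q\|_F^2\ge4p/\tau^2 .$$
Lemma A.1 gives a nonrandom set $A$ of size $\ell=\lfloor m/4\rfloor$ with $Q[A]'Q[A]\succeq\tau^{-2}I$. For $B\subseteq A$, let $\Pi_B$ be the orthogonal projection onto the column space of $Q[B]$.

Take $B=\{i\in A:|\xi_i|\le1\}$. By (B.3) and Markov's inequality, $|A\setminus B|\le2\eta\ell$ with probability at least $1/2$. Moreover,
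$$\|\Pi_BU\|^2=\xi_B'\big(Q[B]'Q[B]\big)^{-1}\xi_B\le\tau^2\ell .$$
By (a) and (A.1), $\|\Pi_AG\|\le(1+\tau)\sqrt\ell$ with probability tending to one. Since $Y=U+\sigma G$, it follows that with probability at least $1/2-o(1)$,
$$\min_{B\subseteq A:\ |A\setminus B|\le2\eta\ell}\|\Pi_BY\|\le(\sigma+2\tau)\sqrt\ell=(1-2\tau)\sqrt\ell.\tag{B.5}$$

On the other hand, each fixed $B$ in this minimum eventually satisfies
$$\mathbb E\|\Pi_BZ\|\ge\sqrt{|B|-1}\ge(1-\tau)\sqrt\ell .$$
There are at most $e^{H(2\eta)\ell}$ such sets. By (A.1), the points satisfying (B.5) form a set of $\gamma$-measure at most $\exp\{(H(2\eta)-\tau^2/2)\ell\}$. This contradicts (a) and proves (B.4).

We record a consequence. Put $m_l=\lceil2^{-l}p\rceil$. *For every $\theta>0$ and $l_0\in\mathbb N$, there is a fixed $l\ge l_0$ such that, along a subsequence,*
$$\lambda_{m_l}\le\theta\,2^l/l.\tag{B.6}$$
Otherwise, for every fixed $l_1\ge l_0$, (B.4) would eventually give
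$$\frac{4p}{\tau^2}\ge\sum_{l=l_0}^{l_1}(m_l-m_{l+1})\lambda_{m_l}\ge\Big(\frac\theta2-o(1)\Big)p\sum_{l=l_0}^{l_1}\frac1l ,$$
which is impossible for large $l_1$.

**Step 5: Removing a small subspace.**

We fix the remaining constants in the following order.

1. Put $\beta=\eta\rho^2/20$, and take $\delta$ from (c).
2. Take $\psi$ from Lemma A.4 with $\chi=\rho/4$. Let $C=C(f,\rho/4)$ be the constant of Lemma A.3 for $f(s,t)=\psi(s)$.
3. Choose $\theta>0$ with $C\sqrt{4\theta/\beta^3}\le\rho/4$.
4. Choose $l_0$ such that $2^{1-l}<\beta$ and $8l2^{-l}\le\delta$ for all $l\ge l_0$.

Take $l$ and the subsequence from (B.6), and put $m=m_l$ and $\Lambda=\theta2^l/l$. Eventually,
$$m<\beta p,\qquad m\log(ep/m)\le4l2^{-l}p.\tag{B.7}$$

Let $T$ be spanned by the eigenvectors of $QQ'$ with eigenvalue greater than $\Lambda$, so that $\dim T\le m$. Let $z_i$ be the projection of $w_i$ onto $T^\perp$. Then $\sum_iz_iz_i'\preceq\Lambda I$. Decompose
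$$\xi_i=\nu_i+\zeta_i,\qquad\nu_i=\langle U,w_i-z_i\rangle,\qquad\zeta_i=\langle U,z_i\rangle .$$
The random vector $\nu$ lies in the nonrandom subspace $Q'T\subseteq\mathbb R^p$, of dimension at most $m$.

**Step 6: Few of the vectors $z_i$ are long.**

Let $I_1=\{i:\|z_i\|\ge\beta\}$, which is a subset of $I_0$. We claim that eventually $|I_1|\le\beta p$.

Suppose that $|I_1|>\beta p$ along a subsequence. Put $u_i=z_i/\|z_i\|$ for $i\in I_1$, so that $\sum_{i\in I_1}u_iu_i'\preceq\beta^{-2}\Lambda I$. Since $Y=U+\sigma G$, the bounded random variable
$$\Gamma:=\frac1{|I_1|}\sum_{i\in I_1}\psi\Big(\frac{\xi_i}{\|z_i\|}+\sigma\langle G,u_i\rangle\Big)
=\frac1{|I_1|}\sum_{i\in I_1}\psi\Big(\frac{\nu_i}{\|z_i\|}+\langle Y,u_i\rangle\Big)$$
has the two displayed representations. We estimate its mean from each.

For every fixed value of $V$, the first representation is a Lipschitz function of $G$, with constant $O(p^{-1/2})$ uniformly in that value. By (A.1) and (a),
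$$\Gamma=\frac1{|I_1|}\sum_{i\in I_1}\Psi\Big(\frac{\xi_i}{\|z_i\|}\Big)+o_{\mathbb P}(1)\ge\frac{|S\cap I_1|}{|I_1|}+o_{\mathbb P}(1).$$
The remainder is bounded, and $s_i\ge\rho$ on $I_1$. Hence $\liminf\mathbb E\Gamma\ge\rho$.

The vector $(\nu_i/\|z_i\|)_{i\in I_1}$ lies in a nonrandom subspace $F$ of dimension at most $m$. The second representation therefore gives $\Gamma\le\Phi(Y)$, where
$$\Phi(z)=\sup_{a\in F}\frac1{|I_1|}\sum_{i\in I_1}\psi\big(a_i+\langle z,u_i\rangle\big).$$
By Lemma A.3, Lemma A.4 and (B.7),
$$\mathbb E\Phi(Z)\le\frac\rho4+\frac\rho4+C\sqrt{\frac{\Lambda m\log(ep/m)}{\beta^3p}}\le\frac\rho2+C\sqrt{\frac{4\theta}{\beta^3}}\le\frac{3\rho}4 .$$
The function $\Phi$ is bounded and has Lipschitz constant $O(p^{-1/2})$. So (A.1) and (a) yield $\limsup\mathbb E\Gamma\le3\rho/4$. This contradiction proves the claim.

**Step 7: Conclusion.**

The function $z\mapsto\sum_{i\notin I_1}|\langle z,z_i\rangle|$ has Gaussian mean at most $\beta p$ and Lipschitz constant at most $\sqrt{\Lambda p}$. By (A.1) and (a), its values at $Y$ and at $G$ are both at most $2\beta p$, with probability tending to one. On this event, $\sum_{i\notin I_1}|\zeta_i|\le4\beta p$. Together with Step 6, this shows that $N:=|\{i:|\zeta_i|\ge1/2\}|$ satisfies
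$$\mathbb EN\le(9\beta+o(1))\,p .$$

Let $O=\{i:|\nu_i|>1/2\}$, a subset of $I_0$ determined by $V$. Apply Lemma A.2 to $\nu$ and to $-\nu$. By (B.7), the set $O$ takes at most $(ep/m)^{2m}\le e^{\delta p}$ values.

For $i\in S$ we have $\nu_i=-\zeta_i$, and so $|S\cap O|\le N$. Property (c) now gives
$$\rho\,\mathbb E|O|\le\mathbb E\sum_{i\in O}s_i\le\mathbb EN+\beta p\le(10\beta+o(1))\,p .$$
Finally, $|\xi_i|\ge1$ implies that $i\in O$ or $|\zeta_i|\ge1/2$. Therefore
$$\sum_i\mathbb P(|\xi_i|\ge1)\le\mathbb E|O|+\mathbb EN\le\Big(\frac{19\beta}\rho+o(1)\Big)p=\Big(\frac{19}{20}\eta\rho+o(1)\Big)p .$$
This contradicts (B.3). ∎

## Appendix C: Proofs for Section 3

### C.1 Proof of Theorem 3.1 and Corollary 3.2

In the stated range, $b(d,k)\ge\sqrt{d(1-e^{-2/L})}$. Halving the $\varepsilon$ of Theorem 2.2 therefore absorbs the constant $c_\alpha$ of Lemma 2.1 for large $d$. This proves the theorem.

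For the corollary, note that $e^{p/2}\le p2^{p-1}\le e^{2p}$ for $p\ge2$, and that $b(p,p2^{p-1})/\sqrt p\to\sqrt3/2$. ∎

### C.2 Proof of Theorem 3.4

By Lemma 2.1, it suffices to consider $W(\mathcal V)$.

*Lower bound.* Write $\mathbf 1_A=\sum_{i\in A}e_i$ and $\iota=\sum_{i<p}e_i$. The design (3.1) is $X=I+(e_p-\iota/p)\iota'$. It has determinant $1/p$ and belongs to $\mathcal X_{p,2}$.

Let $h=\lfloor p/2\rfloor$ and $t=1-h/p-h/p^2$. For $A\subseteq\{1,\dots,p-1\}$ with $|A|=h$, define
$$w_A=\sum_{i\in A}X_i-(h+t)X_p=\mathbf 1_A-\frac hp\,\iota-te_p .$$
For $i\in A$ we have
$$\langle w_A,X_i\rangle=\Big(1-\frac hp\Big)-t-\frac h{p^2}=0 .$$
Hence $w_A$ is proportional to $a_{p,A\cup\{p\}}$, and $w_A/\|w_A\|\in\mathcal V$.

The squared norm $\|w_A\|^2=p/4+O(1)$ does not depend on $A$, and neither does $w_A-\mathbf 1_A$. So $\mathbb E\max_A\langle w_A,Z\rangle$ is the expected sum of the $h$ largest of $p-1$ independent standard Gaussian variables. This is $(1+o(1))\,p\,\mathbb E\max(g,0)=(1+o(1))\,p/\sqrt{2\pi}$. It follows that
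$$W(\mathcal V)\ge(1+o(1))\sqrt{2p/\pi}.$$

*Upper bound.* For $\Sigma=I$, the law of (2.1) depends only on $X'X$ and is unchanged by rescaling the columns. We may therefore assume that $X'X-I$ has a range $F$ of dimension at most $r_p$, and that $X=(X'X)^{1/2}$. Both $X-I$ and $X^{-1}-I$ then map into $F$.

For $v=\pm v_{j,M}$, put
$$u=\langle v,Z\rangle v,\qquad a=(X-I)u,\qquad b=(X^{-1}-I)u .$$
We have $(Xu)_i=0$ for $i\in M\setminus\{j\}$, and $(X^{-1}u)_i=0$ for $i\notin M$. Thus $-u_i\in\{a_i,b_i\}$ for all $i\ne j$. With $f_D(s,t)=\min(s^2,t^2,D^2)$, we obtain
$$\|Z\|^2-\langle v,Z\rangle^2=\|Z-u\|^2\ge\inf_{a,b\in F}\sum_{i=1}^pf_D(a_i+Z_i,\,b_i+Z_i)-D^2 .$$

Apply Lemma A.3 to $-f_D$, with $u_i=e_i$, $\Lambda=1$ and $m=r_p=o(p)$. Letting $\chi\downarrow0$ gives, uniformly over $\mathcal X_{p,r_p}$,
$$\limsup_{p\to\infty}\frac{W(\mathcal V)^2}p\le1-\inf_{s,t}\mathbb Ef_D(s+g,t+g).$$
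The functions $(s,t)\mapsto\mathbb Ef_D(s+g,t+g)$ are continuous on the compact set $[-\infty,\infty]^2$ and increase with $D$. As $D\to\infty$, their minima therefore converge to
$$\inf_{s,t}\mathbb E\min\{(s+g)^2,(t+g)^2\}=1-\frac2\pi ,$$
the classical error of the optimal two-point quantizer of a standard Gaussian variable (Max, 1960; Graf and Luschgy, 2000, Section 5). ∎

### C.3 Proof of Proposition 3.5

We use the sharpness of the bound for unstructured sets (Wyner, 1967; Berk et al., 2013, Section 6.3): for every $R'>0$ there are sets $\mathcal W_h$ of at most $e^{R'h}$ unit vectors in $\mathbb R^h$ with $W(\mathcal W_h)/\sqrt h\to\sqrt{1-e^{-2R'}}$ as $h\to\infty$. Fix $R'<R$ and $h$ such that
$$W(\mathcal W_h)\ge\big(\sqrt{1-e^{-2R}}-\delta/2\big)\sqrt h .$$

Let $m=\lfloor(d-1)/h\rfloor$. Place $m$ copies of $\mathcal W_h$ in mutually orthogonal subspaces of $e_d^\perp\subset\mathbb R^d$. The columns of the design are $e_d$ and the vectors $w+e_d$, with $w$ ranging over all the copies. Then $p\le1+me^{R'h}\le Ld$ for a constant $L$.

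A candidate model consists of $e_d$ and one column $w_j+e_d$ from each copy. The number of targets is at most $(m+1)e^{R'hm}$, which is at most $e^{Rd}$ for large $d$.

In such a model, the vector $\sum_jw_j-e_d$ lies in the span of the columns and is orthogonal to each $w_j+e_d$. Its normalization therefore belongs to $\mathcal V$. Maximizing separately over the copies gives
$$W(\mathcal V)\ge\frac{m\,W(\mathcal W_h)}{\sqrt{m+1}}=(1+o(1))\frac{W(\mathcal W_h)}{\sqrt h}\sqrt d .$$
The claim follows from Lemma 2.1. ∎
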